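\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}
\title{Combs, free curves and algebraic equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar and Tian show that two algebraically equivalent curves on a
smooth projective variety $X$ can be deformed into each other after adding
a common auxiliary curve, whose genus is not controlled. For $X$ separably
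rationally connected, in any characteristic, we show that it is enough to
add rational curves from one fixed family. More precisely, for every smooth
projective curve $D$, the free components of $\Hom(D,X)$, stabilized by
gluing these rational curves, are classified by the group of one-cycles
modulo algebraic equivalence. This is the stable form of the uniqueness of
components predicted by Batyrev's heuristic.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective separably rationally connected variety over
an algebraically closed field $k$, and let $D$ be a smooth projective
connected curve. Batyrev's heuristic for Manin's conjecture over global
function fields assumes that the well-behaved maps $D\to X$ of a given
large class form one irreducible family. Koll\'ar and Szab\'o express a
similar expectation for rational curves through prescribed points
\cite[Remark 18]{KS}. For Fano varieties, Lehmann and Tanimoto make this a
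precise conjecture \cite[Conjecture 4.14]{LT}. They stress that the class
has to be taken in the group $A_1(X)$ of one-cycles modulo algebraic
equivalence. A basic question is therefore whether a component of
$\Hom(D,X)$ can have an invariant, other than its class in $A_1(X)$, that
survives the gluing of rational curves.

We show that it cannot. There is a family $H$ of very free rational curves
on $X$ such that gluing a member of $H$ and smoothing turns every free
component $K$ of $\Hom(D,X)$ into a well-defined free component $K*H$. The
main theorem (\ref{thm-main}) says that two free components $K$ and $K'$
have the same class in $A_1(X)$ if and only if
$$K*H^m=K'*H^m\quad\text{for } m\gg 0,$$
and that every class occurs after adding a multiple of the class of $H$.
One may also prescribe the values of the maps at finitely many points. We
find on the way that all algebraic equivalences between rational curves on
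$X$ come from families of curves of genus zero (Theorem \ref{thm-pres}).
Over a perfect field, we obtain geometrically irreducible components in
Galois-invariant classes (Corollary \ref{cor-galois}). We have no bound on
$m$, so we do not prove the full conjecture of Lehmann and Tanimoto; see
Section \ref{sec-manin}.

The closest earlier result in arbitrary characteristic is due to Koll\'ar
and Tian \cite{KT}. They realize algebraic equivalence by a deformation of
nodal curves, after adding an auxiliary curve of uncontrolled genus. We use
their theorem in the last step of the proof. Tian and Zong had shown that
rational curves generate $A_1(X)$, and even $CH_1(X)$ \cite{TZ}. Over
$\mathbb{C}$, there is recent work on the stable topology of spaces of
rational curves and on one-cycles, following the analytic approximation
theorem of Du, Guo and Xie \cite{DGX,St,Wu}. It is in positive
characteristic, where those methods are not available and where Batyrev's
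heuristic is applied, that we claim our results as new.

The proof combines properness and smoothness. Spaces of stable maps are
proper, so their connected components specialize when the source curve
degenerates. After attaching enough rational curves, any given stable map
becomes unobstructed, so that components also lift. Thus the stabilized set
of components does not depend on the source curve. We compute it for a
curve all of whose components are rational. Killing obstructions by teeth
with general tangent directions is an idea of Graber, Harris and Starr
\cite{GHS}. Koll\'ar and Tian use teeth to pass from connected to
irreducible components, and degeneration to curves with rational components
is the method of Tian and Zong.

\section{Preliminaries and notations}

\subsection{Notations}
The field $k$ is algebraically closed, of arbitrary characteristic. We fix
a smooth, projective, connected, separably rationally connected $k$-variety
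$X$ of positive dimension. Degrees are measured by a fixed ample divisor.

A map $u:\Pro^1\to X$ is \emph{very free} if $u^*T_X$ is ample. Every point
of $X$ lies on a very free curve \cite[IV.3.9]{Ko}. Since
$H^1(\Pro^1,u^*T_X(-2))=0$, the very free locus of $\Hom(\Pro^1,X)$ is
smooth, and so are the maps
$$u\mapsto (u(0),u(\infty)),\qquad u\mapsto (u(0),u'(0))$$
from this locus to $X\times X$ and to the tangent bundle.

Let $D$ be a smooth projective connected curve, $P\subset D$ a finite
reduced subscheme, possibly empty, and $x:P\to X$ a morphism. We denote by
$\Hom(D,X;x)$ the scheme of maps extending $x$. Such a map $f$ is called
\emph{free} if
$$H^1(D,f^*T_X(-P-q))=0$$
for some point $q\notin P$. Then $\Hom(D,X;x)$ is smooth at $f$, and so is
the evaluation at $q$. For $D=\Pro^1$ and $P=\emptyset$ this is the usual
notion. We denote by $\Free(D,x)$ the set of \emph{free components}, that
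is, of irreducible components of $\Hom(D,X;x)$ that contain a free map. A
component $K$ has a class $[K]\in A_1(X)$.

For a set $S$ with a self-map $\tau$, we denote by $S[\tau^{-1}]$ the
direct limit of $S\to S\to\cdots$. Its elements are written $\tau^{-m}a$.

\subsection{Stable maps}\label{subsec-stable}
We denote by $\M_{g,r}(X)$ the stack of $r$-pointed stable maps of genus
$g$ to $X$, of all degrees. Its part of given degree is proper, with a
projective coarse moduli space \cite{AO}. The universal curve over it is
$\M_{g,r+1}(X)$. The stack $\M_{g,r}$ of stable curves is smooth and
irreducible \cite{DM}.

A \emph{tree} is a non-constant stable map of genus zero. If a vector
bundle $E$ on a nodal curve of genus zero is globally generated on each
component, then $H^1(E(-q))=0$ for every smooth point $q$. It follows that
a tree whose non-constant components are very free is a smooth point of
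$\M_{0,0}(X)$. Moreover, it can be deformed to a very free curve while the
image of one smooth point stays fixed \cite[II.7.5 and II.7.6]{Ko}.

A \emph{datum} $y$ consists of a stable pointed curve $(C,p_1,\ldots,p_r)$,
a subset $I$ of $\{1,\ldots,r\}$, and points $x_i\in X$ for $i\in I$. The
marks $p_i$ with $i\in I$ are called \emph{constrained}. We denote by
$G(y)$ the fiber over $y$ of the morphism
$$\Phi:\M_{g,r}(X)\to \M_{g,r}\times X^I$$
given by stabilization and evaluation. We write $[f]\in\pi_0G(y)$ for the
connected component of a point $f$. Data are defined over $k$ unless
otherwise stated.

A pair $(D,x)$ as above gives a datum $y$: we take $P$ as the set of
constrained marks, and we add three unconstrained marks to ensure
stability. Then $\Hom(D,X;x)$ is open in $G(y)$.

\subsection{Two known theorems}

\begin{theorem}[Koll\'ar \cite{Ko2}, Theorem 3]\label{thm-kollar}
There exist a point $x_0\in X$, an irreducible variety $V$ and a dominant
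morphism $V\times\Pro^1\to X$ with irreducible general fiber, such that
every curve of this family is very free and sends $0$ to $x_0$.
\end{theorem}

We replace $V$ by $V\times(\Pro^1\setminus\{0\})$ and reparametrize the
curves so that the chosen point becomes $\infty$. After shrinking $V$, the
evaluation $V\to X$ at $\infty$ is then flat, and its non-empty fibers are
geometrically irreducible.

\begin{theorem}[Koll\'ar--Tian \cite{KT}, Theorem 1]\label{thm-KT}
Let $f_i:C_i\to X$, $i=1,2$, be maps from proper nodal curves whose image
cycles are algebraically equivalent. There is a flat proper family of nodal
curves mapping to $X$, over a connected base curve, which has two fibers of
the form $C_1\cup R_1$ and $C_2\cup R_2$. Here the map on $C_i$ is $f_i$,
and the maps $R_1\to X$ and $R_2\to X$ are isomorphic.
\end{theorem}

\section{Gluing families}

For a closed substack $H$ of $\M_{0,0}(X)$, we denote by $H_r$ its inverse
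image in $\M_{0,r}(X)$.

\begin{definition}
A \emph{gluing family} is an irreducible component $H$ of $\M_{0,0}(X)$
such that
\begin{enumerate}
\item every point of $X$ lies on a very free curve belonging to $H$;
\item the evaluation $H_2\to X\times X$ has geometrically irreducible
generic fiber.
\end{enumerate}
\end{definition}

The stacks $H_r$ are then irreducible, and the generic fiber of $H_1\to X$
is geometrically irreducible as well. By Zariski's connectedness theorem,
\emph{all} fibers of $H_1\to X$ and of $H_2\to X\times X$ are non-empty and
geometrically connected. We call the members of $H_2$ \emph{bridges}. The
next construction is a variant of one in \cite{KS}.

\begin{prop}
There exists a gluing family.
\end{prop}
\begin{proof}
Choose connected components $U_1,\ldots,U_s$ of the very free locus of
$\Hom(\Pro^1,X)$ whose images under evaluation at $0$ cover $X$. With $V$
as above, and fiber products taken for the evaluations at $\infty$, the
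scheme
$$W=V\times V\times\prod_{i=1}^s(V\times_XU_i)$$
is irreducible. A point of $W$ defines a tree as follows. We attach the
$s+2$ members of $V$, by their points $0$, to a line contracted to $x_0$.
We attach the members of the $U_i$ to the ends $\infty$ of the last $s$ of
these arms.

These trees are smooth points of $\M_{0,0}(X)$, so they lie on a unique
component $H$. Every point of $X$ is a value $u(0)$ with $u$ in some $U_i$
and $u(\infty)$ general. Hence it lies on one of our trees, and smoothing
gives (1).

Marking the ends of the first two arms defines a morphism $W\to H_2$ over
$X\times X$. The pull-back of $T_X$, twisted down by the two marks, is
globally generated on each component. So $W$ maps into the smooth locus of
$H_2\to X\times X$. The generic fiber of this smooth locus is connected,
and it receives a map from the geometrically connected generic fiber of
$W$. It is therefore geometrically connected, and (2) follows.
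\end{proof}

From now on, we fix a gluing family $H$. Let $y$ be a datum and
$\mathcal{C}\to G(y)$ the universal curve. The projection
$\mathcal{C}\times_XH_1\to G(y)$ is proper with geometrically connected
fibers, so it is bijective on $\pi_0$. Gluing defines a second morphism
$\mathcal{C}\times_XH_1\to G(y)$, and thus a map
$$\tau:\pi_0G(y)\to\pi_0G(y).$$

Similarly, let $u$ be a tree and $N$ its connected component in
$\M_{0,0}(X)$. The projection
$\mathcal{C}\times_XH_2\times_XN_1\to G(y)\times N$ is proper with
geometrically connected fibers. So attaching $u$ by means of a bridge
defines a map
$$\beta_u:\pi_0G(y)\to\pi_0G(y),$$
which only depends on $N$. All these operators commute, since the curves
can be attached at different points. We put
$$\Pi(y)=(\pi_0G(y))[\tau^{-1}],\qquad \sigma_u=\tau^{-1}\beta_u.$$
The same definitions apply to a datum over an algebraically closed
extension of $k$, and $\Pi(y)$ is unchanged by further algebraically closed
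extension.

\begin{lemma}\label{lemm-bridge}
Let $f\in G(y)$, and let $\nu$ be a node or a mark of its source.
\begin{enumerate}
\item Inserting at $\nu$ a bridge with both ends at $f(\nu)$ gives a point
of $\tau[f]$.
\item Suppose that $\nu$ is a node that cuts off an unmarked tree $u$, and
let $f_1$ be the stabilization of the rest. Then $[f]=\sigma_u[f_1]$ in
$\Pi(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fiber of $H_2$ over $(f(\nu),f(\nu))$ is connected. It contains a
bridge whose two marks lie on a contracted component to which a member of
$H_1$ is attached. Inserting this bridge is the same as attaching a member
of $H_1$ at the point $\nu$ of the universal curve. This proves (1). In the
situation of (2), the map with the bridge inserted also lies in
$\beta_u[f_1]$.
\end{proof}

Consider the monoid of effective one-cycles on $X$ with rational
components. Let $A^+$ be its quotient by the congruence that identifies the
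cycles of two trees in the same connected component of $\M_{0,0}(X)$. We
denote by $[u]$ the class of a tree $u$, and by $h$ the class of the
members of $H$. Let $A$ be the monoid obtained from $A^+$ by inverting $h$.
There is a natural homomorphism $A\to A_1(X)$.

\begin{lemma}
There is an action of $A$ on $\Pi(y)$ in which $[u]$ acts by $\sigma_u$ and
$h$ acts by $\tau$.
\end{lemma}
\begin{proof}
Suppose that a node divides $u$ into two trees $u'$ and $u''$. Attach $u$
by a bridge ending on $u'$, and apply Lemma \ref{lemm-bridge}(2). This
gives $\sigma_u=\sigma_{u'}\sigma_{u''}$. Since $\M_{0,0}(\Pro^1)$ is
connected in each degree $d$, a $d$-fold cover of a rational curve deforms
to a union of $d$ copies of its normalization. Thus $\sigma_u$ only depends
on the cycle of $u$, and we obtain an action of $A^+$. Lemma
\ref{lemm-bridge}(2) also shows that $h$ acts by $\tau$, which is
invertible on $\Pi(y)$.
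\end{proof}

\section{Combs}

By \emph{attaching a tooth} to a stable map, we mean attaching a very free
curve $\Pro^1\to X$ belonging to $H$ at a smooth unmarked point. A
\emph{comb} on $f$ with $m$ teeth is the result of $m$ successive such
operations. We allow $m=0$, and we allow a tooth to be attached to an
earlier one. Since $H_1\to X$ is smooth at very free curves, the stack of
combs with $m$ teeth is smooth over $G(y)$.

\begin{lemma}\label{lemm-star}
Let $y$ be the datum of a pair $(D,x)$, let $K$ be a free component and
$\overline{K}$ its closure in $G(y)$. The combs with one tooth on members
of $\overline{K}$ form an irreducible family. It lies in the closure of a
unique free component $K*H$.
\end{lemma}
\begin{proof}
The family is smooth over $\overline{K}$, so it is enough to prove
irreducibility over the free locus $K^\circ$ of $K$. There it is smooth
over $K^\circ\times D$. Its generic fiber is irreducible, because
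$K^\circ\times D\to X$ is dominant and the generic fiber of $H_1\to X$ is
geometrically irreducible.

A general comb $F$ of the family satisfies $H^1(F^*T_X(-P-q))=0$ for some
$q\in D$. Hence it is a smooth point of $G(y)$, and it deforms to a free
map.
\end{proof}

We write $K*H^m$ for the $m$-fold iterate. Its class is $[K]+mh$.

\begin{prop}\label{prop-good}
Let $y$ be a datum with underlying curve $C$, and let $f:C'\to X$ be a
$k$-point of $G(y)$. There is a comb $F$ on $f$, with teeth attached to
$C'$ outside any given finite set, such that the following hold.
\begin{enumerate}
\item At $F$, the morphism $\Phi$ is flat with reduced fiber.
\item If $C$ is smooth, then $F$ is a smooth point of $G(y)$ and lies in
the closure of a free component.
\end{enumerate}
\end{prop}
\begin{proof}
Let $P$ be the divisor of constrained marks on $C'$, and put
$E=f^*T_X(-P)$. Consider a smooth unmarked point $q_j$ of $C'$, with local
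coordinate $z_j$, and a tooth $u_j$ with $u_j(0)=f(q_j)$. The principal
part $u_j'(0)/z_j$ defines a class $e_j\in H^1(C',E)$.

A non-zero section of $\omega_{C'}\otimes E^\vee$ is non-zero at a general
point of some component, and $u_j'(0)$ can be chosen general. By Serre
duality, finitely many classes $e_j$ therefore span $H^1(C',E)$. Making
this choice twice, we find teeth $u_1,\ldots,u_m$ at distinct points such
that the $e_j$ still span when any one of them is omitted. Let $F:C''\to X$
be the resulting comb.

Add marks to $C'$, including the $q_j$, so that it becomes a stable curve
with $r+l$ marks. Let $U$ be an \'etale neighbourhood of this point of
$\M_{g,r+l}$, with universal curve $\mathcal{C}'$. The morphism
$U\to\M_{g,r}$ is \'etale over an iterated universal curve, so it is flat
with geometrically reduced fibers. If $C$ is smooth, the fiber $U_C$ is
smooth, and its general points correspond to smooth curves.

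Let $t_1,\ldots,t_m$ be coordinates on $\Aff^m$. Blow up
$\mathcal{C}'\times\Aff^m$ along the loci where the sections $q_j$ meet
$t_j=0$. We get a versal deformation $\mathcal{C}''\to U\times\Aff^m$ of
the $r$-pointed curve $C''$. So, near $F$,
$$\mathcal{N}=\Hom_{U\times\Aff^m}(\mathcal{C}'',X)$$
is a smooth chart of $\M_{g,r}(X)$, on which $\Phi$ factors through
$U\times X^I$.

Put $E''=F^*T_X(-P)$. Near $F$, the scheme $\mathcal{N}$ is cut out by
$h^1(E'')$ equations in a smooth scheme of relative dimension $h^0(E'')$
over $U\times\Aff^m\times X^I$. The derivatives of these equations in the
directions $t_j$ are the obstructions to extending $F$ to first order.
Restriction identifies $H^1(C'',E'')$ with $H^1(C',E)$, because the teeth
are very free.

We compute the obstructions as in \cite[\S\,2]{GHS}. At the $j$-th new node
the family is $z_jw=t_j$. In \'etale coordinates on $X$ centered at
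$f(q_j)$, the map $F$ extends locally as $f(z_j)+u_j(w)$. Where $z_j\neq0$,
this is
$$f(z_j)+t_j\,u_j'(0)/z_j \mod t_j^2.$$
So the $j$-th obstruction is $\pm e_j$. By our choice of the teeth,
$\mathcal{N}\to U\times X^I$ is smooth at $F$, of relative dimension
$\chi(E'')+m$, and each $dt_j$ is non-zero on its fiber. This proves (1).

Now assume that $C$ is smooth. Then $G(y)$ is smooth at $F$. Consider a
general nearby point of its chart. It lies over a smooth curve in $U_C$,
and all $t_j$ are non-zero there, so it is a map $f':C\to X$. Near this
point, the fiber of $\mathcal{N}\to U\times X^I$ is
$\Hom(C,X;x)\times\mathbb{G}_m^m$. Hence $\Hom(C,X;x)$ is smooth of
dimension $\chi(E'')$ at $f'$, which means that
$H^1(C,f'^*T_X(-P))=0$.

To obtain a free map, choose beforehand a general point $q$ on the
component of $C'$ that maps onto $C$. Add it to $y$ as a constrained mark,
with value $f(q)$. Teeth chosen as above for the enlarged datum also work
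for $y$, since $H^1(E(-q))$ surjects onto $H^1(E)$. The preceding argument
then shows that $F$ is a limit of free maps.
\end{proof}

\begin{lemma}\label{lemm-compare}
Let $y$ be a datum, and $S$ a set with a self-map $\tau$. Suppose that we
are given non-empty connected closed subsets $Z_a\subset G(y)$, for
$a\in S$, with the following properties.
\begin{enumerate}
\item Every comb with one tooth on a point of $Z_a$ lies in $Z_{\tau a}$.
\item On every $k$-point of $G(y)$ there is a comb $F$, with teeth attached
outside any given finite set, such that $F$ lies in exactly one $Z_a$, and
lies in its interior.
\end{enumerate}
Then $a\mapsto[Z_a]$ induces a bijection $S[\tau^{-1}]\to\Pi(y)$.
\end{lemma}
\begin{proof}
The map is well-defined by (1). If $Z_a$ meets $Z_b$, we apply (2) to a
common point and use (1). We find that $a=b$ in $S[\tau^{-1}]$.

Given a $k$-point $f$, choose a comb $F$ on $f$ that lies in some $Z_a$.
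Let $m$ be its number of teeth, and put $\lambda(f)=\tau^{-m}a$. Let
$F'\in Z_b$, with $m'$ teeth, be another choice. If the teeth of $F$ and
$F'$ meet the source of $f$ in disjoint sets, the comb carrying all of them
lies in $Z_{\tau^{m'}a}\cap Z_{\tau^mb}$. Thus
$\tau^{-m}a=\tau^{-m'}b$. In general we compare both choices with a third,
provided by (2). So $\lambda(f)$ is well-defined, and attaching a tooth to
$f$ replaces $\lambda(f)$ by $\tau\lambda(f)$.

Now take $F$ in the interior of $Z_a$. The stack of combs is smooth over
$G(y)$, so every point near $f$ carries a comb with $m$ teeth that lies in
$Z_a$. Hence $\lambda$ is locally constant. It induces a map
$\Pi(y)\to S[\tau^{-1}]$, which is the required inverse.
\end{proof}

\begin{cor}\label{cor-irred}
Let $y$ be the datum of a pair $(D,x)$, and let $\tau$ act on $\Free(D,x)$
by $K\mapsto K*H$. The natural map
$\Free(D,x)[\tau^{-1}]\to\Pi(y)$ is bijective.
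\end{cor}
\begin{proof}
Apply Lemma \ref{lemm-compare} to the closures of the free components,
using Lemma \ref{lemm-star} and Proposition \ref{prop-good}(2).
\end{proof}

\begin{cor}\label{cor-spec}
Let $T\to\M_{g,r}\times X^I$ be a family of data over a smooth connected
curve, with geometric generic fiber $y_\eta$. For every $t\in T(k)$,
specialization induces an $A$-equivariant bijection
$\Pi(y_\eta)\to\Pi(y_t)$.
\end{cor}
\begin{proof}
Let $R=\widehat{\mathcal{O}}_{T,t}$, and let $G_R$ be the pull-back of
$\Phi$ to $R$. When working in a given degree, we replace $R$ by a finite
extension such that the connected components of the generic fiber of $G_R$
are geometrically connected. For $a\in S=\pi_0G(y_\eta)$, let $Z_a$ be the
special fiber of the closure of $a$. It is non-empty and connected, by
properness and Zariski's connectedness theorem. The specialization map
$a\mapsto[Z_a]$ commutes with $\tau$ and the $\beta_u$, since the stacks
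defining these operators are proper over $G_R$.

We check the conditions of Lemma \ref{lemm-compare}. After a further finite
extension of $R$, a $k$-point of $Z_a$ lifts to an $R$-point with generic
fiber in $a$. By smoothness, any tooth lifts with it. This gives (1).

For (2), take $F$ as in Proposition \ref{prop-good}(1), and let $B$ be the
local ring of a smooth chart of $G_R$ at $F$. Let $\pi$ be a uniformizer of
$R$. Then $B$ is $R$-flat and $B/\pi B$ is reduced. If $b/\pi^n$ is an
idempotent of $B[1/\pi]$ with $n>0$, then $b^2=\pi^nb$, so that
$b\in\pi B$. Hence every idempotent lies in $B$, and the spectrum of
$B[1/\pi]$ is connected. Thus $F$ lies in exactly one $Z_a$. A
neighbourhood of $F$ in $G_R$ is flat and avoids the closures of the other
components, so it is contained in the closure of $a$.
\end{proof}

\section{The classification of components}

\subsection{The case where the curve is totally degenerate}

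\begin{prop}\label{prop-degen}
Let $y$ be a datum such that each component $C_v$ of the normalization of
$C$ is a line with three special points. There is an element $o\in\Pi(y)$
such that
$$A\to\Pi(y),\qquad a\mapsto a\cdot o$$
is bijective. If $I=\emptyset$, one can take for $o$ the class of the
constant maps.
\end{prop}
\begin{proof}
Cut a point $f$ of $G(y)$ at one node above each node of $C$. The pieces
form a point $(f_v)$ of $\prod_v\M_{0,3}(X)$. Thus $G(y)$ is the image,
under a proper morphism, of a closed substack of this product. The class
$\cl(f)\in A$ of the cycle of $f$ is locally constant on the product. Its
level sets in $G(y)$ are therefore closed, and finite in number in each
degree. So $\cl$ is locally constant on $G(y)$, and it induces an
$A$-equivariant map $\cl:\Pi(y)\to A$.

Conversely, let $(f_v)$ be any point of the product. For each node of $C$,
we join the two corresponding points by a bridge. At each constrained mark
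$p_i$, we insert a bridge that ends at $x_i$. Since $H_2\to X\times X$ is
proper with connected fibers, this defines a map
$$b:\prod_v\pi_0\M_{0,3}(X)\to\pi_0G(y).$$
Let $e$ be the number of bridges, and let $o$ be the value of $b$ on the
constant maps. By Lemma \ref{lemm-bridge}(1), the image of $b$ contains
$\tau^e[f]$ for every $f\in G(y)$. In particular, if $I=\emptyset$, then
$o$ differs from the class of the constant maps by the invertible element
$eh$ of $A$.

A connected component of $\M_{0,3}(X)$ of positive degree is the inverse
image of a connected component of $\M_{0,0}(X)$. So it contains a map whose
three marks lie on a contracted line, to which a tree is attached at one
node. By Lemma \ref{lemm-bridge}(2), the image of $b$ lies in $A\cdot o$.
Hence $a\mapsto a\cdot o$ is surjective. It is injective because
$\cl(a\cdot o)=a+eh$.
\end{proof}

\subsection{The case of an arbitrary curve}

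\begin{cor}\label{cor-torsor}
The conclusions of Proposition \ref{prop-degen} hold for every datum.
\end{cor}
\begin{proof}
Any two $k$-points of the irreducible stack $\M_{g,r}\times X^I$ are joined
by a chain of smooth connected curves. Apply Corollary \ref{cor-spec},
noting that constant maps specialize to constant maps.
\end{proof}

Let $f:C\to X$ be a map from a proper connected nodal curve. Choose
unconstrained marks that make $C$ stable, and let $y$ be the resulting
datum. By Corollary \ref{cor-torsor}, there is a unique element
$c(f)\in A$ with
$$[f]=c(f)\cdot[\mathrm{const}]\quad\text{in }\Pi(y).$$
It does not depend on the marks, since forgetting a mark commutes with
$\tau$ and the $\beta_u$. If $C$ is disconnected, we define $c(f)$ by
summing over the connected components.

\begin{prop}\label{prop-class}
The class $c(f)$ has the following properties.
\begin{enumerate}
\item It is constant in a flat proper family of nodal curves mapping to
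$X$, over a connected base curve.
\item It is the sum of the classes $c(f_v)$ of the restrictions of $f$ to
the components $C_v$ of the normalization of $C$.
\item It is zero if $f$ is constant, and equal to $[f]\in A$ if $f$ is a
tree.
\item Its image in $A_1(X)$ is the class of $f_*[C]$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), we may assume that the base is smooth, and work \'etale locally on
it. Then we may assume that the fibers are connected, and are made stable
by sections. Now Corollary \ref{cor-spec} applies.

For (2), put three marks on every component of $C$. Let $y_v$ be the
unconstrained datum formed by $C_v$, its marks and the points above the
nodes. Inserting bridges at the $e$ nodes defines a map
$\prod_v\pi_0G(y_v)\to\pi_0G(y)$. It commutes with $\tau$ and the $\beta_u$
in each variable. By Lemma \ref{lemm-bridge}(1), it sends $([f_v])$ to
$\tau^e[f]$, and the constant maps to $\tau^e[\mathrm{const}]$. Thus
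$c(f)+eh=\sum_vc(f_v)+eh$.

Property (3) follows from (2) and the equivariance of $\cl$ for a line with
three marks. Property (4) follows from the equivariance of the cycle map
\begin{equation}\label{eq-cycle}
\Pi(y)\to A_1(X),\qquad \tau^{-m}[f:C'\to X]\mapsto f_*[C']-mh,
\end{equation}
which is defined for every datum $y$.
\end{proof}

\subsection{Algebraic equivalence}
The next proof uses ruled surfaces with a contracted section, as in
\cite[IV.3.13]{Ko} and \cite[\S\,3]{TZ}.

\begin{prop}\label{prop-group}
The monoid $A$ is a group.
\end{prop}
\begin{proof}
Let $B$ be a smooth projective connected curve, and
$\Psi:B\times\Pro^1\dashrightarrow X$ a rational map. Denote by
$\Psi_\lambda:B\to X$ its restriction to $B\times\{\lambda\}$. By stable
reduction and Proposition \ref{prop-class}, the element
\begin{equation}\label{eq-pencil}
c(\Psi_\lambda)+\gamma_\lambda\in A
\end{equation}
is independent of $\lambda$. Here $\gamma_\lambda$ is the cycle of the
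trees in the stable limit at $\lambda$. It is supported on the images of
the exceptional curves of a resolution of $\Psi$.

Let $u:\Pro^1\to X$ be the normalization of a rational curve. We have to
show that $[u]$ is invertible. There are very free members of $H$ through
the geometric generic point of this curve. They sweep out a dense open
subset, which contains a point $x'\in X(k)$. So there are a finite map
$\nu:B\to\Pro^1$, of some degree $d\geq1$, and a map $\Psi$ as above, such
that
$$\Psi_0=x',\qquad \Psi_\infty=u\circ\nu,$$
and such that $\Psi(b,\cdot)$ belongs to $H$ for general $b\in B$. By
properness of $H$, every exceptional curve is mapped into a member of $H$.
Each component of $\gamma_0$ is therefore a summand of $h$, so that
$\gamma_0$ is invertible. By \eqref{eq-pencil},
$$\gamma_0=c(u\circ\nu)+\gamma_\infty.$$

Now apply \eqref{eq-pencil} to the map
$(b,\lambda)\mapsto u(\lambda\,\nu(b))$. At $\lambda=1$ it gives
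$u\circ\nu$, without trees. At $\lambda=0$ it gives a constant map, with
trees that cover $u$ with total degree $d$. Hence $c(u\circ\nu)=d[u]$. So
$[u]$ is a summand of the invertible element $\gamma_0$.
\end{proof}

Thus $A$ is the group generated by the rational curves on $X$, subject to
the relations given by connected families of stable maps of genus zero. In
particular, it does not depend on $H$.

\begin{theorem}\label{thm-pres}
The homomorphism $A\to A_1(X)$ is an isomorphism.
\end{theorem}
\begin{proof}
Surjectivity is due to Tian and Zong \cite{TZ}; it also follows from
Proposition \ref{prop-class}(4).

Write an element of the kernel as a difference of two effective cycles. We
join the components of each cycle by bridges, and we add teeth until both
sides have received the same number of members of $H$. The element is then
of the form $[u_1]-[u_2]$, where $u_1$ and $u_2$ are algebraically
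equivalent trees. Apply Proposition \ref{prop-class} to the family given by
Theorem \ref{thm-KT}. We get
$$[u_1]+c(R_1\to X)=[u_2]+c(R_2\to X).$$
The maps $R_i\to X$ are isomorphic and $A$ is a group, so $[u_1]=[u_2]$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $X$ be a smooth projective separably rationally connected variety of
positive dimension over an algebraically closed field, and let $H$ be a
gluing family, of class $h$. Let $D$ be a smooth projective connected
curve, $P\subset D$ a finite reduced subscheme, and $x:P\to X$ a morphism.
\begin{enumerate}
\item Two free components $K$ and $K'$ of $\Hom(D,X;x)$ have the same class
in $A_1(X)$ if and only if $K*H^m=K'*H^m$ for all sufficiently large $m$.
\item For every $\alpha\in A_1(X)$ and all sufficiently large $m$, there is
a free component of class $\alpha+mh$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $y$ be the datum of $(D,x)$. The cycle map \eqref{eq-cycle} is
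bijective, by Corollary \ref{cor-torsor} and Theorem \ref{thm-pres}. By
Corollary \ref{cor-irred}, so is
$$\Free(D,x)[\tau^{-1}]\to A_1(X),\qquad \tau^{-m}K\mapsto[K]-mh.$$
Injectivity is (1), and surjectivity is (2).
\end{proof}

\section{Fields of definition}

A free component can only contain free maps defined over a subfield if it
is stable under the Galois group. Theorem \ref{thm-main} shows that, after
gluing, the only obstruction to this stability is the class in $A_1(X)$.

\begin{cor}\label{cor-galois}
Assume that $k$ is an algebraic closure of a perfect field $k_0$, and that
$X$, $D$, $P$ and $x$ are defined over $k_0$. There is a Galois-invariant
class $\eta\in A_1(X)$ with the following property. For every invariant
class $\alpha\in A_1(X)$ and all sufficiently large $m$, there is a free
component of $\Hom(D,X;x)$ of class $\alpha+m\eta$ that is defined over
$k_0$ and geometrically irreducible.
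\end{cor}
\begin{proof}
The Galois conjugates $H=H^{(1)},\ldots,H^{(s)}$ of $H$ are gluing
families. Let $\eta$ be the sum of their classes. By Lemma \ref{lemm-star},
the closures of $K*H^{(i)}*H^{(j)}$ and $K*H^{(j)}*H^{(i)}$ both contain
the comb obtained by attaching one tooth from each family to a free map in
$K$. This comb is a smooth point, so the two components coincide. Thus the
operator
$$\Theta K=K*H^{(1)}*\cdots*H^{(s)}$$
commutes with the Galois action.

By Theorem \ref{thm-main}(2), followed by gluing with the other families,
there is a free component $K$ of class $\alpha+m_0\eta$ for some $m_0$. It
has finitely many conjugates, and they all have the same class. By Theorem
\ref{thm-main}(1), they have the same image under $\Theta^m$ for $m\gg0$.
So $\Theta^mK$ is Galois-stable.
\end{proof}

If $k_0$ is finite, the Lang--Weil estimates show that such a component
contains free maps over every extension of sufficiently large degree. If
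$k_0$ is pseudo algebraically closed, it contains free maps over $k_0$. In
that case every invariant class in $A_1(X)$ is the difference of the
classes of two $k_0$-morphisms $\Pro^1\to X$.

\section{Relation with Geometric Manin's Conjecture}\label{sec-manin}

For a Fano variety, Conjecture 4.14 of \cite{LT} predicts a single Manin
component in each sufficiently positive algebraic class. Theorem
\ref{thm-main} does not exclude components of large degree that are not
obtained by gluing. The following conditional result illustrates what
remains to be done. Its hypothesis is meant for varieties of Picard number
one.

\begin{prop}
Assume that every free component of $\Hom(D,X;x)$ of sufficiently large
degree is of the form $K*H$. Then the free components of sufficiently large
degree are determined by their classes in $A_1(X)$.
\end{prop}
\begin{proof}
There are finitely many free components $K_1,\ldots,K_n$ such that every
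free component is of the form $K_i*H^a$. Suppose that $K_i*H^a$ and
$K_j*H^b$ have the same class, with $b\geq a$. Comparing degrees, we see
that $b-a$ only depends on $i$ and $j$. By Theorem \ref{thm-main}(1),
applied to $K_i$ and $K_j*H^{b-a}$, the two components coincide once $a$
exceeds a bound that only depends on $i$ and $j$.
\end{proof}

\begin{question}
If $X$ is Fano, can the integer $m$ in Theorem \ref{thm-main}(1) be chosen
independently of $K$ and $K'$?
\end{question}

\begin{question}
Is there an analogue of Theorem \ref{thm-main} for sections of a fibration
over $D$ whose general fiber is separably rationally connected?
\end{question}

For such a fibration, stable limits of sections may contain trees in the
singular fibers, and Proposition \ref{prop-good} does not apply to them.

\end{document}
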